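# Persistence and extinction for antigenic drift with cross-immunity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stochastic Gog–Grenfell model of antigenic drift. This is a branching random walk $\xi$ on the strain space $\mathbb Z^d$ in which a particle at $x$ jumps at rate $\mu$, dies at rate $1$ and gives birth at rate
$$R\exp\Big\{-\frac1N\sum_yK(x-y)\int_0^t\xi_s(y)\,ds\Big\}.$$
Here $R>1$, $K$ is the cross-immunity kernel and $N$ measures the size of the host population. We show that for $d\ge2$ and every summable $K$, the probability that the pathogen persists forever tends to $1-1/R$ as $N\to\infty$. For $d=1$ extinction is certain, and a major outbreak produces $e^{\Theta(N)}$ strains. If $d\ge2$ and the range $r$ of cross-immunity grows with $N$, the transition from persistence to extinction occurs at $r$ of order $\log N$. For a sharp cutoff and rare mutation it occurs at $N=\mu^{-(1+o(1))(r+1)}$. Among radially nonincreasing kernels, summability is also necessary for a positive fraction of all strains to appear.

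## 1. Introduction

### 1.1. Models of antigenic drift

A pathogen that confers lasting immunity can remain in a closed population only by changing its antigens. Pease (1987) proposed a model of this mechanism for influenza A. Gog and Grenfell (2002) and Lin, Andreasen, Casagrandi and Levin (2003) placed the strains in a geometric space, where mutation acts by diffusion and infection by one strain protects against strains nearby. Their deterministic equations produce pulses that travel through strain space, leaving immunity behind them.

Such equations cannot decide whether the pathogen persists, because they let arbitrarily small fractions of an infection cross an immune region. Finite populations have been studied by simulation and by heuristic traveling wave calculations; see Rouzine and Rozhnova (2018), Yan, Neher and Shraiman (2019) and Marchi, Lässig, Mora and Walczak (2019). In the last two papers the pathogen may disappear, drift as a single lineage or split into several, depending on the mutation rate and the range of cross-immunity. This raises the question of when a finite population can sustain drift forever. We know of no rigorous answer for a model in which distinct strains leave permanent immunity against one another.

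We study the question for the stochastic form of the Gog–Grenfell equations without host turnover. Let $\xi_t(x)$ be the number of infections with strain $x\in\mathbb Z^d$ at time $t$. We call infections *particles*, and start with one particle at the origin. Set
$$L_t(x)=\int_0^t\xi_s(x)\,ds,\qquad \Phi_t=\frac1N\,K*L_t,\qquad \beta_t(x)=Re^{-\Phi_t(x)}.\tag{1.1}$$
A particle at $x$ dies at rate $1$, jumps to a uniformly chosen nearest neighbor at rate $\mu>0$, and creates a new particle at $x$ at rate $\beta_t(x)$. The constant $R>1$ is the basic reproduction number, $RN>0$ is the size of the host population, and $e^{-\Phi_t(x)}$ is the fraction of hosts susceptible to strain $x$. The following is assumed throughout.

**Assumption 1.1.** The kernel $K:\mathbb Z^d\to[0,1]$ satisfies $K(0)=1$ and $K(z)=K(-z)$.

### 1.2. Main results: Persistence

The process *persists* if $\xi_t\ne0$ for all $t$, and otherwise it *dies out*. Let $V=\{x:L_\infty(x)>0\}$ be the set of strains that ever appear. Without immunity the probability of persistence would be $1-1/R$.

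**Theorem 1.2.** *Fix $R$, $\mu$ and $K$.*

*(a) If $d=1$, or if $N<1/(R\mu)$, then the process dies out almost surely.*

*(b) If $d\ge2$ and $K$ is summable, then*
$$\lim_{N\to\infty}P(\xi\text{ persists})=\lim_{N\to\infty}\ \inf_{x\in\mathbb Z^d}P(x\in V)=1-\frac1R .$$

*(c) If $d=1$ and $K$ is summable, then there are constants $0<c<C<\infty$ such that*
$$\lim_{N\to\infty}P\big(e^{cN}\le|V|\le e^{CN}\big)=1-\frac1R.$$

In applications cross-immunity extends over many mutations, so one also wants to know how large $N$ must be in terms of the range. Write $|z|$ for the $\ell^1$ norm, which counts mutations.

**Theorem 1.3.** *Fix $d\ge2$ and $R$, and let $N\to\infty$.*

*(a) Fix $\mu$ and a nonincreasing function $k:[0,\infty)\to[0,1]$ with $k(0+)=1$ and $\int_0^\infty k(s)s^{d-1}ds<\infty$. Let $K(z)=k(|z|/r)$, where $r=r_N\ge1$. There are constants $0<c<C<\infty$ such that*
$$P(\xi\text{ persists})\longrightarrow\begin{cases}1-1/R,&\text{if } r\le c\log N,\\ 0,&\text{if } r\ge C\log N.\end{cases}$$

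*(b) Let $K(z)=\mathbf 1\{|z|\le r\}$, where $r=r_N\ge0$ is an integer, and let $\mu=\mu_N\to0$. For every $\varepsilon\in(0,1)$,*
$$P(\xi\text{ persists})\longrightarrow\begin{cases}1-1/R,&\text{if } N\ge\mu^{-(1+\varepsilon)(r+1)},\\ 0,&\text{if } N\le\mu^{-(1-\varepsilon)(r+1)}.\end{cases}$$

Part (a) includes exponential and Gaussian profiles. Our last result explains the summability hypothesis. Let $B_n=\{z:|z|\le n\}$.

**Theorem 1.4.** *Suppose that $K(z)$ is a nonincreasing function of $|z|$, and put $\Sigma_n=\sum_{z\in B_n}K(z)$. There is $C=C(d,R,\mu)$ such that for all $n\ge1$ and $N\ge1$,*
$$E|V\cap B_n|\le\frac{CNn^d}{\Sigma_n}.\tag{1.2}$$
*In particular, the expected density of $V$ is zero if $K$ is not summable. If $\liminf_n n^{d-1}/\Sigma_n=0$, then the process dies out almost surely.*

Thus, for $d\ge2$ and such kernels, $V$ has positive expected density for large $N$ if and only if $K$ is summable.

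Three questions are not answered here. For $K(z)=(1+|z|)^{-\alpha}$ and $d\ge2$ we obtain persistence for large $N$ when $\alpha>d$, and extinction when $\alpha<1$; in between we do not know whether the process can persist on a set of density zero. We do not identify a sharp constant in Theorem 1.3(a). Finally, we do not know whether the probabilities that tend to zero in Theorem 1.3 are eventually equal to zero.

### 1.3. Proof strategy and heuristics

The difficulty is that the order of events matters. One lineage can immunize the population against strains that it never reaches, and so block another lineage that would have succeeded. Adding particles need not help, and an unvisited region need not be hospitable. We therefore examine only the final state.

Immunity against a strain is substantial only if order $N$ infections have occurred near it. Since immunity does not impede mutation, a fixed fraction of these infections wander into any given nearby cube. If that cube stayed susceptible forever, the immigrants would multiply there without bound, which is impossible. Hence an immune region and a susceptible region are unlikely to be adjacent in the final state, no matter when the immunity arose.

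A supermartingale turns this into a bound $e^{-cN}$ for each site of the interface. When $d\ge2$, the bound is enough for a Peierls argument. When $d=1$, one interface site on each side stops the process, and such a site occurs within distance $e^{CN}$.

Crossing an immune zone of width $r$ costs a factor of about $\mu^{r+1}$. This is the usual count of multistep mutants; compare Iwasa, Michor and Nowak (2004). It accounts for the thresholds in Theorem 1.3.

### 1.4. Relations with other regulated branching systems

When $K=\mathbf 1_{\{0\}}$ the model is a spatial SIR epidemic. Lattice epidemics of this type are analyzed through percolation [Cox and Durrett (1988)]. Phase transitions for continuum models with local depletion were proved by Mueller and Tribe (2011) and by Lalley, Perkins and Zheng (2014). We use the quadratic identity for occupation densities from Section 4.1 of the latter paper, in a nonlocal form, to prove Theorem 1.4.

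The closest result for particle systems is that of Mignon and Stauffer (2026). In their model the death rate at a site grows with the past use of that same site. They prove local extinction, extinction on $\mathbb Z$, and survival on $\mathbb Z^d$, $d\ge2$, when exhaustion is weak. Głuchowski and Menz (2026) allow nonlocal consumption, but of a resource that the population itself replenishes.

Nonlocal regulation by the *current* population was studied by Etheridge (2004), Birkner and Depperschmidt (2007) and Maillard and Penington (2024). There a region recovers once it is vacated. The principle that strong competition signals a large population nearby is used by Maillard and Penington and, for the nonlocal Fisher–KPP equation, by Hamel and Ryzhik (2014). We apply it to total occupation times. The interaction (1.1) is both nonlocal and permanent, and none of these results covers it.

### 1.5. Plan of the paper

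Section 2 introduces a family of martingales and bounds the occupation times. Section 3 proves local extinction and Theorem 1.2(a). Section 4 proves the rest of Theorem 1.2 and the persistence assertions of Theorem 1.3. The extinction assertions of Theorem 1.3 are proved in Section 5, and Theorem 1.4 in Section 6.

*Standing notation.* For nonnegative functions $\nu,f$ on $\mathbb Z^d$, write $\langle\nu,f\rangle=\sum_x\nu(x)f(x)$, $\nu(J)=\sum_{x\in J}\nu(x)$ and $|\nu|=\nu(\mathbb Z^d)$. The mutation generator is
$$Af(x)=\frac{\mu}{2d}\sum_{|y-x|=1}\big(f(y)-f(x)\big).$$
A cube of side $m$ has $m^d$ sites. Two sites are $*$-adjacent if their $\ell^\infty$ distance is $1$.

*Conventions.* The letters $c$ and $C$ denote positive constants that need not be the same at each occurrence. They never depend on $N$.

## 2. Preliminaries on the drift process

### 2.1. The branching envelope and product martingales

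Let $\bar\xi$ be the branching random walk with constant birth rate $R$, and let $\bar L$ be its occupation time. We construct $\xi$ by thinning $\bar\xi$. A child born to a retained particle at $(t,x)$ is retained with probability $e^{-\Phi_t(x)}$, and otherwise it is deleted with all its descendants. Thus $\xi\le\bar\xi$, only finitely many events occur in bounded time, and
$$P(\xi\text{ persists})\le1-1/R.\tag{2.1}$$

Let $f:\mathbb Z^d\to(0,\infty)$ be bounded away from $0$ and $\infty$. As in McKean (1975), consider the product $\Pi_t(f)=\prod_xf(x)^{\xi_t(x)}$. A birth at $x$ multiplies it by $f(x)$, a death by $1/f(x)$, and a jump from $x$ to $y$ by $f(y)/f(x)$. Therefore
$$Z_t(f)=\Pi_t(f)\exp\Big\{-\int_0^t\langle\xi_s,H_sf\rangle\,ds\Big\},\qquad H_sf=\frac{Af+(f-1)(\beta_sf-1)}{f},\tag{2.2}$$
is a nonnegative local martingale. Hence it is a supermartingale, with $Z_0(f)=f(0)$.

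### 2.2. Upper bounds for occupation times

Put $\Lambda=\log(4R)$, so that $\beta_t(x)<1/4$ whenever $\Phi_t(x)>\Lambda$. The occupation time accumulated before this happens is
$$L^*_t(x)=\int_0^t\xi_s(x)\mathbf 1\{\Phi_s(x)\le\Lambda\}\,ds.$$

**Lemma 2.1.** *If $J$ is finite and $K(x-y)\ge1/2$ for all $x,y\in J$, then $L^*_\infty(J)\le2\Lambda N$.*

*Proof.* We have $L^*_t(J)\le L_t(J)$, and both are continuous in $t$. Once $L_t(J)>2\Lambda N$, we have $\Phi_t>\Lambda$ on $J$, and $L^*_t(J)$ stops growing. ∎

Let $S$ be the random walk with generator $A$, and let $\zeta$ be an independent exponential time of mean $2$. Define $Gh(x)=E_xh(S_\zeta)$. Then $G$ is convolution with a symmetric probability kernel, and $AGh=\frac12(Gh-h)$.

**Lemma 2.2.** *Let $h:\mathbb Z^d\to[0,1]$, and suppose that $\langle L^*_\infty,Gh\rangle\le b$ almost surely for a constant $b$. Then*
$$E\exp\{\tfrac14\langle L_\infty,h\rangle\}\le2e^{2Rb}.$$

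*Proof.* Let $w=Gh$, so that $0\le w\le1$. Then
$$\beta_t(1+w)-1\le2\beta_t-1\le-\tfrac12+2R\,\mathbf 1\{\Phi_t\le\Lambda\}.$$
Since $Aw=\frac12(w-h)$ and $1\le1+w\le2$, it follows that
$$H_t(1+w)\le-\tfrac14h+2Rw\,\mathbf 1\{\Phi_t\le\Lambda\}.$$
Also $\Pi_t(1+w)\ge1$. Hence $Z_t(1+w)\ge\exp\{\frac14\langle L_t,h\rangle-2Rb\}$. The left side has mean at most $2$. Let $t\to\infty$. ∎

Take $h=\mathbf 1_{\{x\}}$. By symmetry $\sum_yGh(y)=1$, and Lemma 2.1 applies to each single site. Therefore
$$P(L_\infty(x)>s)\le2e^{4R\Lambda N-s/4}\qquad\text{for all }x\text{ and }s.\tag{2.3}$$

## 3. Local extinction and its consequences

### 3.1. Local extinction and a subsolution inequality

**Proposition 3.1.** *Almost surely, for every $x$, we have $\xi_t(x)=0$ for all large $t$. Consequently, up to a null event, $\xi$ persists if and only if $V$ is infinite.*

*Proof.* Events that change $\xi_t(x)$ occur at rate at most $(R+1+\mu)\sum_{|y-x|\le1}\xi_t(y)$. By (2.3) this rate has a finite integral, so there are finitely many such events. The final value of $\xi_t(x)$ is $0$ because $L_\infty(x)<\infty$. Thus the process dies out if $V$ is finite. Conversely, only finitely many sites are visited in bounded time. ∎

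The next lemma is our main tool. It places no restriction on the times at which occupation accumulates.

**Lemma 3.2.** *Let $u:\mathbb Z^d\to[0,1)$ have finite support, let $g\ge0$, and let $\sigma$ be a stopping time. Suppose that for all $t<\sigma$,*
$$Au+u\big(\beta_t(1-u)-1\big)\ge g\quad\text{at every site occupied at time }t.\tag{3.1}$$
*Then for all $s\ge0$,*
$$P\big(\sigma=\infty,\ \langle L_\infty,g\rangle\ge s\big)\le(1-u(0))\,e^{-s}.$$

*Proof.* By (2.2) and (3.1), $H_t(1-u)\le-g$ at occupied sites for $t<\sigma$. On $\{\sigma=\infty\}$ we therefore have
$$Z_t(1-u)\ge\Pi_t(1-u)\,e^{\langle L_t,g\rangle}.$$
By Proposition 3.1, $\Pi_t(1-u)=1$ for all large $t$. Fatou's lemma gives $E[e^{\langle L_\infty,g\rangle};\sigma=\infty]\le1-u(0)$. ∎

### 3.2. Extinction in small populations and in dimension one

*Proof of Theorem 1.2(a).* First let $N<1/(R\mu)$, and let $V_t$ be the set of sites visited by time $t$. Since $\Phi_s(x)\ge L_s(x)/N$,
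$$\int_0^t\beta_s(x)\xi_s(x)\,ds\le RN\,\mathbf 1\{x\in V_t\}.$$
So the expected number of births by time $t$ is at most $RN\,E|V_t|$. The expected number of deaths is $E|L_t|<\infty$, and the expected number of jumps is $\mu E|L_t|$. Hence
$$E|L_t|\le1+RN\,E|V_t|\le1+RN\,(1+\mu E|L_t|).$$
It follows that $E|L_\infty|<\infty$, and the process dies out.

Now let $d=1$ and $M=\sup V$. For $n\ge1$, let $P^n$ be the law of the process in which jumps across the edge $\{n,n+1\}$ are suppressed. The jump rates remain symmetric, so the proof of (2.3) applies under $P^n$. The two processes can be coupled to agree until the first jump from $n$ to $n+1$. That jump occurs when $\mu L_t(n)/2$ reaches an independent exponential variable of mean $1$. Therefore
$$P(M\ge n)=P^n(L_\infty(n)>0),\qquad P(M=n)=E^n\big[e^{-\mu L_\infty(n)/2};\,L_\infty(n)>0\big].$$
By (2.3), for every $s>0$,
$$P(M=n)\ge e^{-\mu s/2}\big(P(M\ge n)-2e^{4R\Lambda N-s/4}\big).$$
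Summing over $1\le n\le n_0$ gives
$$P(M\ge n_0)\le\frac{e^{\mu s/2}}{n_0}+2e^{4R\Lambda N-s/4}.\tag{3.2}$$
Let $n_0\to\infty$ and then $s\to\infty$ to see that $M<\infty$ almost surely. By symmetry $V$ is finite, and Proposition 3.1 applies. ∎

## 4. Proof of persistence

In this section $\mu$ is either fixed or tends to $0$ as $N\to\infty$, and $\bar\mu$ is a fixed upper bound for it. The kernel may depend on $N$. The constants in Sections 4.1–4.3 depend only on $d$, $R$ and $\bar\mu$.

### 4.1. A subsolution

Put $p=\frac12(1-1/R)$. Since $R(1-p)>1$, we can fix $a>0$, $\gamma\in(0,1]$ and an integer $\ell\ge0$ such that
$$Re^{-a}(1-p)-1-\bar\mu\Big(1-\cos\frac{\pi}{2\ell+2}\Big)\ge\gamma.\tag{4.1}$$
Let $Q=\{-\ell,\dots,\ell\}^d$. Define
$$\psi(y)=p\prod_{i=1}^d\cos\frac{\pi y_i}{2\ell+2}\quad\text{for }y\in Q,$$
and $\psi=0$ elsewhere. Then $A\psi=-\mu(1-\cos\frac{\pi}{2\ell+2})\psi$ on $Q$. Put $\psi_*=\min_Q\psi>0$.

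We extend $\psi$ so steeply that no births are needed outside $Q$. Let $D(y)$ be the $\ell^1$ distance from $y$ to $Q$. For an integer $\rho\ge0$, set
$$q=\frac{\mu}{4d(1+\mu)},\qquad u(y)=\begin{cases}\psi(y),&y\in Q,\\ \psi_*q^{D(y)},&1\le D(y)\le\rho+1,\\ 0,&D(y)>\rho+1.\end{cases}$$

**Lemma 4.1.** *If $\beta:\mathbb Z^d\to[0,\infty)$ satisfies $\beta\ge Re^{-a}$ on $Q$, then everywhere*
$$Au+u\big(\beta(1-u)-1\big)\ge\gamma u.$$

*Proof.* On $Q$ we have $Au\ge A\psi$ and $u=\psi\le p$, so the claim follows from (4.1). If $1\le D(y)\le\rho+1$, then $y$ has a neighbor $y'$ with $u(y')\ge u(y)/q$. Hence
$$Au(y)\ge\Big(\frac{\mu}{2dq}-\mu\Big)u(y)\ge2u(y),\tag{4.2}$$
which suffices because $\gamma\le1$. At all other sites $u=0$ and $Au\ge0$. ∎

Call a site $x$ *fresh* if $\Phi_\infty\le a$ on $x+Q$, and *spent* otherwise. A *frontier site* is a fresh site with a spent nearest neighbor.

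**Lemma 4.2.** $\limsup_{N\to\infty}P(0\text{ is fresh})\le1/R$.

*Proof.* Apply Lemma 3.2 with $g=\gamma u$ and $\sigma=\inf\{t:\max_Q\Phi_t>a\}$. This gives
$$P(0\text{ is fresh},\ L_\infty(0)\ge s)\le e^{-\gamma ps}.$$
It therefore suffices to show that $\liminf_NP(L_\infty(0)\ge s)\ge1-1/R$ for each $s$.

Fix $t$. Since $\Phi_t\le|\bar L_t|/N$, the probability that some birth is rejected before time $t$ tends to $0$. If $\mu\to0$, so does the probability that some jump occurs before time $t$. It is thus enough to prove that the envelope with mutation rate $\lim\mu$ satisfies
$$P(\bar L_\infty(0)=\infty)\ge1-1/R.\tag{4.3}$$

If $\lim\mu=0$, this envelope is a linear birth and death chain at the origin, and (4.3) is immediate. Suppose then that $\mu>0$ is fixed. A site with infinite occupation time sends infinitely many particles to each neighbor, and each of these stays for an exponential time of mean $1/(1+\mu)$. Hence $\bar L_\infty$ is almost surely finite everywhere or infinite everywhere.

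Given $0<p'<1-1/R$, let $\psi'$ be the cosine function of height $p'$ on a cube so large that $A\psi'+\psi'(R(1-\psi')-1)\ge0$ everywhere. For the envelope, $\Pi_t(1-\psi')$ is then a supermartingale started at $1-p'$. On the event that $\bar L_\infty$ is finite everywhere it eventually equals $1$, by the argument of Proposition 3.1. That event therefore has probability at most $1-p'$, and (4.3) follows. ∎

### 4.2. Frontier probability estimates

We first bound the immunity caused by distant strains. Put
$$K_\rho(z)=K(z)\mathbf 1\{|z|>\rho\},\qquad Q^+=\{y:D(y)\le1\},\qquad \tau=\frac1{|Q^+|}\min\Big\{1,\frac{a}{128R\Lambda}\Big\}.$$

**Definition 4.3.** An integer $\rho\ge0$ is *admissible* if there is a partition of $\mathbb Z^d$ into cubes $J$ of a common side $m\le\rho+1$ such that $K(x-y)\ge1/2$ whenever $x,y$ lie in the same cube, and
$$\sup_y\sum_J\max_{x\in J}K_\rho(x-y)\le\tau.\tag{4.4}$$

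If $K$ is summable, then all large $\rho$ are admissible, with $m=1$.

**Lemma 4.4.** *Let $\rho$ be admissible, and let $x_1,\dots,x_n$ have pairwise $\ell^\infty$ distances greater than $\rho$. Then*
$$P\Big(\sum_{i=1}^n\ \sum_{z\in x_i+Q^+}(K_\rho*L_\infty)(z)\ge\frac{aNn}4\Big)\le2e^{-aNn/32}.$$

*Proof.* The double sum equals $\langle L_\infty,h\rangle$, where
$$h(y)=\sum_{v\in Q^+}\sum_{i=1}^nK_\rho(x_i+v-y).$$
Each cube $J$ contains at most one $x_i$, so (4.4) gives $h\le|Q^+|\tau\le1$. By Lemma 2.1 and (4.4), $K_\rho*L^*_\infty\le2\Lambda N\tau$ everywhere. Since $G$ is an average of translations,
$$\langle L^*_\infty,Gh\rangle\le2\Lambda N\tau|Q^+|n.$$
By Lemma 2.2 and Markov's inequality, the probability in question is at most
$$2\exp\{-aNn/16+4R\Lambda\tau|Q^+|Nn\}\le2e^{-aNn/32}.\qquad∎$$

**Proposition 4.5.** *There is $c_0>0$ such that for every admissible $\rho$ and every finite $F\subset\mathbb Z^d$,*
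$$P(\text{every site of }F\text{ is a frontier site})\le3e^{-\Xi|F|},\qquad\text{where }\ \Xi=\frac{c_0Nq^{\rho+1}}{(\rho+1)^d}.$$

*Proof.* Put $W=\ell+\rho+1$, so that $u$ is supported in $[-W,W]^d$. Choose greedily $x_1,\dots,x_n\in F$ with pairwise $\ell^\infty$ distances greater than $2W$ and with $n\ge|F|/(4W+1)^d$. The translates $u_i=u(\cdot-x_i)$ have disjoint supports. Let
$$U=\sum_iu_i,\qquad \sigma=\inf\Big\{t:\Phi_t(y)>a\text{ for some }y\in\bigcup_i(x_i+Q)\Big\}.$$
We have $Au_i\ge0$ wherever $u_i=0$. So by Lemma 4.1, the function $U$ satisfies (3.1) with $g=\gamma U$.

Suppose that every $x_i$ is a frontier site. Then $\sigma=\infty$. Since $x_i$ has a spent neighbor, there is $z_i\in x_i+Q^+$ with $\Phi_\infty(z_i)>a$. As $K\le1$, for each $i$ at least one of the following holds:
$$L_\infty(z_i+B_\rho)\ge\frac{aN}2,\qquad\qquad (K_\rho*L_\infty)(z_i)\ge\frac{aN}2.\tag{4.5}$$

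If the second inequality holds for at least $n/2$ indices, then the event in Lemma 4.4 occurs. Otherwise the first holds for at least $n/2$ indices. On $z_i+B_\rho$ we have $u_i\ge\psi_*q^{\rho+1}$, and so
$$\langle L_\infty,\gamma U\rangle\ge\tfrac14\gamma\psi_*a\,Nq^{\rho+1}n.$$
By Lemmas 3.2 and 4.4, the two cases together have probability at most
$$2e^{-aNn/32}+\exp\{-\tfrac14\gamma\psi_*a\,Nq^{\rho+1}n\}.$$
The result follows because $q<1$ and $n\ge c|F|/(\rho+1)^d$. ∎

### 4.3. The contour argument

The connectivity assertion in the next lemma is standard. We include the parity proof of Timár (2013), since the sets involved may be infinite.

**Lemma 4.6.** *Let $d\ge2$. If $0$ is spent and $x$ is fresh, then for some $n\ge1$ there is a $*$-connected set of $n$ frontier sites, one of which lies within $\ell^\infty$ distance $n$ of $\{0,x\}$.*

*Proof.* Let $\mathcal C$ be the nearest-neighbor component of $0$ in the set of spent sites. Let $\mathcal H$ be the component of $x$ in $\mathbb Z^d\setminus\mathcal C$. Every edge leaving $\mathcal H$ ends in $\mathcal C$. Let $\Gamma\subset\mathcal H$ be the set of sites from which such edges start. Then $\Gamma$ consists of frontier sites and meets every path from $0$ to $x$.

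Suppose that $\Gamma$ splits into nonempty parts $\Gamma_1,\Gamma_2$ with no $*$-adjacency between them. Let $E_i$ be the set of edges that leave $\mathcal H$ from $\Gamma_i$. A unit square contains an even number of edges of $E_1\cup E_2$, and it cannot contain edges of both sets. So it contains an even number of edges of $E_1$. Unit squares generate all cycles modulo $2$, so the same holds for every cycle. But $\mathcal C$ and $\mathcal H$ are connected, so some cycle uses exactly one edge of $E_1$ and one of $E_2$. This contradiction shows that $\Gamma$ is $*$-connected.

If $\Gamma$ is infinite, choose $y\in\Gamma$, let $n=\|y\|_\infty\ge1$, and take a $*$-connected subset of size $n$ containing $y$. If $\Gamma$ is finite, let $n=|\Gamma|$. The smallest box containing $\Gamma$ has $\ell^\infty$ diameter less than $n$, and its complement is connected because $d\ge2$. So this box contains $0$ or $x$. ∎

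**Proposition 4.7.** *Let $d\ge2$ and $N\to\infty$. Suppose that $\rho=\rho_N$ is admissible and $\Xi\to\infty$. Then*
$$\liminf_N\ \inf_xP(x\text{ is spent})\ge1-\frac1R\qquad\text{and}\qquad P(\xi\text{ persists})\to1-\frac1R.$$

*Proof.* A $*$-connected set of size $n$ containing a given site can be traced by a $*$-walk of $2n-2$ steps from that site. So there are at most $9^{dn}$ such sets. There are at most $2(2n+1)^d\le2\cdot3^{dn}$ sites within $\ell^\infty$ distance $n$ of $\{0,x\}$. By Lemma 4.6 and Proposition 4.5,
$$\sup_xP(0\text{ is spent},\ x\text{ is fresh})\le6\sum_{n\ge1}\big(27^de^{-\Xi}\big)^n\longrightarrow0.$$
Together with Lemma 4.2, this proves the first assertion.

By (4.4), $K(z)\to0$ as $|z|\to\infty$. If the process dies out, then $L_\infty$ is finite and finitely supported, so only finitely many sites are spent. Hence for each $N$,
$$P(\xi\text{ persists})\ge P(\text{infinitely many sites are spent})\ge\inf_xP(x\text{ is spent}).$$
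The matching upper bound is (2.1). ∎

### 4.4. Proofs of the persistence theorems

*Proof of Theorem 1.2(b) and (c).* Fix an admissible $\rho$, so that $\Xi=c_1N$ for some $c_1>0$. We claim that in every dimension,
$$\sup_xP(x\text{ is spent},\ x\notin V)\longrightarrow0.\tag{4.6}$$

If $x$ is spent, then one of the inequalities (4.5) holds at some $z\in x+Q$. The second alternative has probability at most $2e^{-aN/32}$, by Lemma 4.4 with $n=1$. The first implies $L_\infty(x+B_{\rho'})\ge aN/2$, where $\rho'=\rho+d\ell$. Define
$$v(y)=\tfrac12q^{|y-x|}\mathbf 1\{|y-x|\le\rho'\}.$$
As in (4.2), $Av\ge2v$ at every site other than $x$. Apply Lemma 3.2 to $v$, with $g=v$ and with $\sigma$ the first time that $x$ is occupied. This gives
$$P\big(x\notin V,\ L_\infty(x+B_{\rho'})\ge aN/2\big)\le e^{-aNq^{\rho'}/4},$$
and (4.6) follows.

Part (b) now follows from Proposition 4.7, (4.6) and the inequality $\inf_xP(x\in V)\le P(|V|=\infty)$.

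For (c), let $x=\lceil e^{c_1N/2}\rceil$. If $0$ is spent and $x$ is fresh, then one of $1,\dots,x$ is a frontier site. By Proposition 4.5 this has probability at most $3xe^{-c_1N}\to0$. The set $V$ is an interval containing $0$, so Lemma 4.2 and (4.6) give
$$\liminf_NP\big(|V|\ge e^{c_1N/2}\big)\ge1-1/R.$$
The limit superior is at most $1-1/R$, since the envelope has finite range with probability $1/R$. Finally, (3.2) with $s=20R\Lambda N$ shows that $P(|V|>e^{CN})\to0$ when $C$ is large. ∎

*Proof of the persistence assertions in Theorem 1.3.* Since $\rho+1\le e^{\rho+1}$,
$$\Xi\ge c_0N(qe^{-d})^{\rho+1}.\tag{4.7}$$

For (a), choose $s_0\in(0,1]$ with $k(s_0)\ge1/2$, and partition $\mathbb Z^d$ into cubes of side $m=\lceil s_0r/d\rceil$. Two sites in one cube are at distance at most $d(m-1)\le s_0r$, so $K\ge1/2$ on their difference. Let $\rho=\lceil2^Ir\rceil\ge m$, where the integer $I\ge0$ is to be chosen.

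At most $C2^{id}$ cubes meet a ball of radius $2^{i+1}r$, with $C$ independent of $r$ and $i\ge0$. Sort the cubes by the dyadic shell in which the maximum in (4.4) is attained. This bounds the left side of (4.4) by
$$C\sum_{i\ge I}2^{id}k(2^i).$$
The series converges by the assumptions on $k$. So $\rho$ is admissible for a choice of $I$ that does not depend on $r$. By (4.7), $\Xi\to\infty$ when $r\le c\log N$ and $c$ is small. Now apply Proposition 4.7.

For (b), the value $\rho=r$ is admissible with $m=1$, since $K_r=0$. For $\mu\le1$ we have $q\ge\mu/(8d)$. If $N\ge\mu^{-(1+\varepsilon)(r+1)}$, then (4.7) gives $\Xi\ge c_0(c\mu^{-\varepsilon})^{r+1}\to\infty$. Again Proposition 4.7 applies. ∎

## 5. Proof of extinction after a single pandemic

When cross-immunity is broad, the first outbreak makes a large ball subcritical before any particle has left it.

**Proposition 5.1.** *There is $k_*=k_*(R)<1$, and for each $\varepsilon>0$ there is $\eta=\eta(R,\varepsilon)>0$, with the following property. Let $N\to\infty$, and let $\mu$, $K$ and the integer $r\ge0$ depend on $N$. If*
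$$K\ge k_*\ \text{ on }B_r\qquad\text{and}\qquad(1+\eta/\mu)^{r+1}\ge N^{1+\varepsilon},$$
*then $P(V\subset B_r)\to1$.*

*Proof.* The function $\Psi(s)=R(1-e^{-s})-s$ is concave, with $\Psi(0)=0$ and $\Psi'(0)=R-1$, and its maximum is at $\log R$. Choose $s_1>s_2>\log R$ with $\Psi(s_1)>0$. Then choose $k_*<1$ with $k_*s_2>\log R$. Put
$$\delta=\frac\varepsilon6,\qquad T=\frac{(1+\delta)\log N}{R-1},$$
and choose $\eta>0$ so small that
$$Re^{-k_*s_2}\le1-\eta\qquad\text{and}\qquad e^{(R-1+\eta)T}\le N^{1+2\delta}\quad\text{for }N\ge1.\tag{5.1}$$

*Step 1: The outbreak overshoots.* We show that
$$P\big(\xi_T\ne0,\ |L_T|<s_1N\big)\to0.\tag{5.2}$$
Write $l=|L_t|$, so that $dl/dt=|\xi_t|$. Since $K\le1$, the total birth rate is at least $Re^{-l/N}|\xi_t|$. Thin the births to this rate and change time. We obtain unit Poisson processes $Y_1,Y_2$ such that
$$|\xi_t|\ge Y_1\big(NR(1-e^{-l/N})\big)-Y_2(l).$$
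By concavity, $N\Psi(l/N)\ge l\,\Psi(s)/s$ for $l\le sN$. Choose $s_3\in(0,s_1)$ with $\Psi(s_3)/s_3>(R-1)/(1+\delta/2)$.

By the strong law for $Y_1$ and $Y_2$, the following holds with probability tending to $1$ as $l_0\to\infty$, uniformly in $N$:
$$|\xi_t|\ge\frac{(R-1)\,l}{1+\delta/2}\ \text{ when } l_0\le l\le s_3N,\qquad |\xi_t|\ge\frac{\Psi(s_1)}{2s_1}\,l\ \text{ when } l_0\le l\le s_1N.$$
Also $|\xi_t|\ge1$ before extinction. On this event, the process has either died out or reached $l=s_1N$ by time
$$l_0+\frac{(1+\delta/2)\log N}{R-1}+C.$$
This is less than $T$ for large $N$, which proves (5.2).

*Step 2: The outbreak stays near the origin.* Put $\theta=1+\eta/\mu$, $f(x)=\theta^{|x|}$ and $X_t=\langle\xi_t,f\rangle$. Since $Af\le\eta f$, the drift of $X_t$ is at most
$$\langle\xi_t,(\beta_t-1+\eta)f\rangle.\tag{5.3}$$
Hence $e^{-(R-1+\eta)t}X_t$ is a nonnegative supermartingale started at $1$. By (5.1), $EX_t\le N^{1+2\delta}$ for $t\le T$.

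Let $j\ge0$ be the least integer with $\theta^{j+1}\ge N^{3\delta}$. Then $\theta^j\le N^{3\delta}$, so
$$\theta^{r-j+1}\ge N^{1+3\delta}.\tag{5.4}$$
In particular $j\le r$. Moreover,
$$EL_T(\mathbb Z^d\setminus B_j)\le\theta^{-(j+1)}\int_0^TEX_t\,dt\le TN^{1-\delta}=o(N).$$
Together with (5.2), this shows that the event
$$\mathcal E=\{\xi_T=0\}\cup\{L_T(B_j)\ge s_2N\}$$
has probability tending to $1$.

*Step 3: No particle escapes.* Let $\sigma$ be the first time that a site outside $B_{r-j}$ is occupied. By (5.4), $X_\sigma\ge N^{1+3\delta}$ on $\{\sigma<\infty\}$. Optional stopping for the supermartingale of Step 2 gives $P(\sigma\le T)\le N^{-\delta}$.

If $L_T(B_j)\ge s_2N$, then $\Phi_t\ge k_*s_2$ on $B_{r-j}$ for all $t\ge T$. By (5.1) and (5.3), the process $(X_{t\wedge\sigma})_{t\ge T}$ is therefore a supermartingale on $\mathcal E\cap\{\sigma>T\}$. Hence
$$P(\mathcal E,\ T<\sigma<\infty)\le N^{-1-3\delta}EX_T\le N^{-\delta}.$$
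Thus $P(\sigma<\infty)\to0$. ∎

*Proof of the extinction assertions in Theorem 1.3.* By Proposition 3.1 it suffices to check the hypotheses of Proposition 5.1.

For (a), choose $s_*>0$ with $k(s_*)\ge k_*$. Use the radius $\lfloor s_*r\rfloor$ and $\varepsilon=1$. If $r\ge C\log N$ with $C$ large, then $(1+\eta/\mu)^{s_*r}\ge N^2$, as required.

For (b), we eventually have $\mu^{\varepsilon^2}\le\eta$, and then
$$(1+\eta/\mu)^{r+1}\ge\mu^{-(1-\varepsilon^2)(r+1)}\ge N^{1+\varepsilon}.\qquad∎$$

## 6. Kernels that are not summable

Assume in this section that $K(z)$ is a nonincreasing function of $|z|$. We improve Lemma 2.1 by means of a quadratic identity, as in Lalley, Perkins and Zheng (2014).

**Lemma 6.1.** *For every cube $J$ of side $n\ge1$, we have $L^*_\infty(J)\le CNn^d/\Sigma_n$.*

*Proof.* Write $\nu=L^*_\infty$. The function $t\mapsto L^*_t(x)$ grows only while $(K*L_t)(x)\le\Lambda N$, and $L_t\ge L^*_t$. By the symmetry of $K$ and integration by parts,
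$$\Lambda N\,\nu(J)\ge\sum_{x,y\in J}K(x-y)\int_0^\infty L^*_t(y)\,dL^*_t(x)=\frac12\sum_{x,y\in J}K(x-y)\nu(x)\nu(y).\tag{6.1}$$

For $0\le j\le n$, divide $J$ into at most $C(n/(j+1))^d$ boxes of $\ell^1$ diameter at most $j$. The Cauchy–Schwarz inequality gives
$$\sum_{x,y\in J}\mathbf 1_{B_j}(x-y)\,\nu(x)\nu(y)\ge c\,\frac{|B_j|}{n^d}\,\nu(J)^2.$$
By monotonicity, $K\mathbf 1_{B_n}=\sum_{j=0}^nb_j\mathbf 1_{B_j}$ with $b_j\ge0$, and $\sum_jb_j|B_j|=\Sigma_n$. So the right side of (6.1) is at least $c\,\Sigma_nn^{-d}\nu(J)^2$. Since $\nu(J)<\infty$ by Lemma 2.1, the claim follows. ∎

*Proof of Theorem 1.4.* Let $h=\mathbf 1_{B_{n+1}}$. Every translate of $B_{n+1}$ is covered by $5^d$ cubes of side $n$, and $G$ is an average of translations. So Lemma 6.1 gives $\langle L^*_\infty,Gh\rangle\le CNn^d/\Sigma_n$. By Lemma 2.2 and Jensen's inequality,
$$EL_\infty(B_{n+1})\le4\log2+\frac{CNn^d}{\Sigma_n}.$$
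Every site of $V\cap B_n$ other than the origin is entered by a jump from $B_{n+1}$. Therefore
$$E|V\cap B_n|\le1+\mu\,EL_\infty(B_{n+1}).$$
The additive constants can be absorbed because $N\ge1$ and $\Sigma_n\le(3n)^d$. This proves (1.2).

On the event of persistence, $V$ is an infinite connected set containing the origin, so $|V\cap B_n|\ge n$. Hence $P(\xi\text{ persists})\le CNn^{d-1}/\Sigma_n$ for every $n$, which gives the last assertion. ∎
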